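\documentclass[a4paper,10pt]{amsart}
\usepackage[top=80pt,bottom=65pt,left=70pt,right=70pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{questionnum}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{On the number of facets of string polytopes}
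\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each reduced word $\bi$ of the longest element of a Weyl group gives a string cone $C_\bi$ and a family of string polytopes $\Delta_\bi(\lambda)$. We determine the order of growth of the largest number of facets that these can have: in each of the types $A_n$, $B_n$, $C_n$ and $D_n$, and for regular $\lambda$, it is $2^{\Theta(n^2)}$. Thus the number of facets can be exponential in the dimension of the flag variety, and not only in the rank. The lower bound comes from a recursive construction of wiring diagrams in which a Gleizer--Postnikov path makes quadratically many independent choices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{secIntroduction}

Let $G$ be a simply connected simple algebraic group over $\C$ of rank $n$ with $N$ positive roots. To every reduced word $\bi$ of the longest element of its Weyl group, Littelmann \cite{Li} and Berenstein--Zelevinsky \cite{BZ} attached a rational polyhedral cone $C_\bi\subset\R^N$, the \emph{string cone}. Given a dominant weight $\lambda$, one obtains the \emph{string polytope} $\Delta_\bi(\lambda)$ by imposing $N$ further inequalities.

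In representation theory, the lattice points of $\Delta_\bi(\lambda)$ index the crystal basis of the irreducible module of highest weight $\lambda$. The inequalities of $C_\bi$ also enter the polyhedral formulas for tensor product multiplicities in \cite{BZ,GP}.

In algebraic geometry, $\Delta_\bi(\lambda)$ is a Newton--Okounkov body of the flag variety \cite{Kav} and the moment polytope of a toric degeneration \cite{Cal,AB}, so its facets are the invariant prime divisors of the toric limit. On the mirror side, the inequalities of $C_\bi$ come from the monomials of a superpotential written in the torus chart given by $\bi$ (see \cite{BF,GKS}).

The number of lattice points of $\Delta_\bi(\lambda)$ is the same for all words, but the number of facets is not. Much is known about the words with \emph{few} facets. In type $A$, Gleizer and Postnikov \cite{GP} indexed the inequalities of $C_\bi$ by \emph{rigorous paths} in a wiring diagram. Cho, Kim, Lee and Park \cite{CKLP} proved that none of these inequalities is redundant, and classified the words for which $C_\bi$ has the smallest possible number $N$ of facets. Types $B$ and $C$ are studied in \cite{CFL}, and redundancy in other types in \cite{KS}. We consider the opposite extreme.

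\begin{question}
How many facets can a string polytope have?
\end{question}

For a word adapted to a quiver of type $A_n$, the inequalities correspond to antichains in certain posets of indecomposable representations \cite{Re,Ze}, and the alternating orientation gives about $2^n$ of them. We know of no earlier family of words for which the growth is faster than exponential in $n$. On the other hand, the known inequalities have bounded integer coefficients, which gives an upper bound exponential in $n^2$. We prove that the upper bound has the correct order.

Our tool is a class of labelled wiring diagrams that we call \emph{tiles}. A tile exchanges two blocks of wires and carries a family of paths with common ends. Copies of a tile can be placed one after another, and one additional wire between consecutive copies lets a path run through all of them. We arrange this operation, called \emph{stacking}, so that its output is again a tile. It can then be repeated with the roles of the two blocks exchanged. For suitable numbers of copies, the relative costs of the additional wires form a convergent series.

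Steep auxiliary lines that carry a path from one part of an arrangement to another are familiar from the constructions of long monotone paths, notably that of Matou\v{s}ek \cite{Ma}, and we borrow this idea. Those constructions do not concern rigorous paths or their number, and we use none of their results.

Our main result is the following.

\begin{thmx}[Theorem~\ref{thm_main}]\label{thm_A}
Let $G$ be of type $A_n$, $B_n$, $C_n$ or $D_n$, and write $F(\bi)$ for the number of facets of $C_\bi$.
\begin{enumerate}
\item If $n$ is sufficiently large, then $F(\bi)\geq 2^{n^2/1000}$ for some reduced word $\bi$ of the longest element.
\item For every $\bi$ we have $F(\bi)\leq 5^N$, and $F(\bi)\leq 2^N$ in type $A$.
\item For every $\bi$ and every regular dominant weight $\lambda$, the number of facets of $\Delta_\bi(\lambda)$ lies between $F(\bi)$ and $F(\bi)+N$.
\end{enumerate}
In particular, the largest number of facets of a string cone, and of a string polytope of regular weight, is $2^{\Theta(n^2)}$.
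\end{thmx}

The new statement is (1), while (2) and (3) are quick consequences of known descriptions. We have not optimized the constant $1/1000$, and we do not determine the best constant in the exponent.

Section~\ref{secFacets} collects the results on string cones that we need. In Section~\ref{secSorting} we introduce sorting sequences and turn their admissible paths into rigorous paths. Tiles and stackings are defined in Section~\ref{secTiles}. We prove Theorem~\ref{thm_A} in Section~\ref{secMany}, using an estimate on the sizes of tiles whose proof occupies Section~\ref{secProof}.

\section{Facets and rigorous paths}\label{secFacets}

\subsection{String cones and string polytopes}

Let $\alpha_1,\dots,\alpha_n$ be the simple roots of $G$, let $w_0$ be the longest element of the Weyl group, and let $\bi=(i_1,\dots,i_N)$ be a reduced word of $w_0$. The \emph{string} of an element $b$ of the crystal $B(\infty)$ is the vector $(t_1,\dots,t_N)$ given by
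\[
t_j=\varepsilon_{i_j}\bigl(\tilde e_{i_{j-1}}^{\,t_{j-1}}\cdots \tilde e_{i_1}^{\,t_1}b\bigr),\qquad j=1,\dots,N.
\]
The element $\tilde e_{i_N}^{\,t_N}\cdots\tilde e_{i_1}^{\,t_1}b$ is the highest element of $B(\infty)$. By \cite{Li,BZ}, the strings are exactly the lattice points of a full-dimensional rational polyhedral cone $C_\bi\subset\R^N$. For a dominant weight $\lambda$, the string polytope $\Delta_\bi(\lambda)$ consists of the points of $C_\bi$ that satisfy
\begin{equation}\label{eq_lambda}
t_j+\sum_{r>j}\langle\alpha_{i_r},\alpha_{i_j}^\vee\rangle\, t_r\leq\langle\lambda,\alpha_{i_j}^\vee\rangle,\qquad j=1,\dots,N.
\end{equation}

In arbitrary type we need only the following part of the description of $C_\bi$ by $\bi$-trails.

\begin{theorem}[{\cite[Theorem 3.10]{BZ}}]\label{thm_BZ}
The cone $C_\bi$ is defined by finitely many inequalities of the form
\[
\sum_{j=1}^N d_jt_j\geq0,\qquad d_j=\tfrac12\langle\alpha_{i_j},\gamma_{j-1}+\gamma_j\rangle.
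\]
In each of them, $\gamma_0,\dots,\gamma_N$ are weights of a fundamental representation of the Langlands dual Lie algebra, and $\gamma_{j-1}-\gamma_j\in\Z_{\geq0}\,\alpha_{i_j}^\vee$ for all $j$.
\end{theorem}

\subsection{Wiring diagrams}

From here until the end of Section~\ref{secTiles} we work in type $A_n$, so that $N=n(n+1)/2$. Let $\Sigma_{n+1}$ be the set of reduced words of the longest permutation of $n+1$ letters.

The \emph{wiring diagram} $G(\bi)$ of $\bi\in\Sigma_{n+1}$ has wires $\ell_1,\dots,\ell_{n+1}$, numbered from left to right at the top. Reading downward, its $j$th \emph{node} $t_j$ is a crossing of the wires that occupy positions $i_j$ and $i_j+1$. The upper and lower ends of $\ell_r$ are denoted by $U_r$ and $L_r$. Going around the diagram, one meets the ends in the cyclic order
\begin{equation}\label{eq_cyclic}
U_1,\dots,U_{n+1},L_1,\dots,L_{n+1}.
\end{equation}
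The converse is the standard fact that a simple pseudoline arrangement can be swept starting from any unbounded face.

\begin{lemma}[\cite{Go,FW}]\label{lem_sweep}
Let $\ell_1,\dots,\ell_{n+1}$ be simple arcs in a closed disk, where $\ell_r$ meets the boundary exactly in its ends $U_r$ and $L_r$. Suppose that the ends appear in the cyclic order \eqref{eq_cyclic}, that any two arcs meet exactly once and cross there, and that no three arcs have a common point. Then there is $\bi\in\Sigma_{n+1}$ such that every arc $\ell_r$, followed from $U_r$ to $L_r$, meets the other arcs in the same order as the wire $\ell_r$ of $G(\bi)$ does.
\end{lemma}

\subsection{Rigorous paths}

A path that runs along wires has two options at each node it reaches. It may \emph{turn} onto the other wire, or it may \emph{go straight} along its own wire across the other one.

\begin{definition}[{\cite[Section 5]{GP}}]\label{def_rigorous}
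Let $1\leq k\leq n$. Orient $\ell_1,\dots,\ell_k$ upward and $\ell_{k+1},\dots,\ell_{n+1}$ downward. A \emph{rigorous path of type $k$} is a directed path from $L_k$ to $L_{k+1}$ that visits no node twice and never goes straight along $\ell_p$ across $\ell_q$ when
\begin{equation}\label{eq_forbidden}
p<q\leq k\qquad\text{or}\qquad p>q>k.
\end{equation}
\end{definition}

This notion depends only on the order of the nodes along each wire. The \emph{string inequality} of a rigorous path is $\sum_j d_jt_j\geq0$, where $d_j$ is the sign of $q-p$ if the path turns from $\ell_p$ onto $\ell_q$ at $t_j$, and $d_j=0$ if it does not turn at $t_j$.

\begin{theorem}\label{thm_facets}
Let $\bi\in\Sigma_{n+1}$.
\begin{enumerate}
\item \textup{(\cite[Corollary 5.8]{GP})} The string inequalities of the rigorous paths of all types define $C_\bi$.
\item \textup{(\cite[Section 4]{CKLP})} There are linear coordinates on $\R^N$, the chamber variables, in which all coefficients of all string inequalities are $0$ or $1$.
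\item \textup{(\cite[Section 4]{CKLP})} The number $F(\bi)$ equals the number of rigorous paths in $G(\bi)$. If $\lambda$ is regular and dominant, then $\Delta_\bi(\lambda)$ has exactly $F(\bi)+N$ facets.
\end{enumerate}
\end{theorem}

\begin{example}
Let $\bi=(1,3,2,1,3,2)$. The rigorous paths of type $1$ are $\ell_1\to\ell_2$, $\ell_1\to\ell_4\to\ell_2$ and $\ell_1\to\ell_3\to\ell_2$. They give $t_1\geq0$, $t_3\geq t_4$ and $t_5\geq t_6$. Type $2$ gives $t_6\geq0$, and type $3$ gives $t_2\geq0$, $t_3\geq t_5$ and $t_4\geq t_6$. Hence $F(\bi)=7$.
\end{example}

\section{Sorting sequences}\label{secSorting}

A rigorous path travels both up and down in $G(\bi)$. For our construction it is more convenient to view the diagram from a direction in which all wires point forward. This section sets up that point of view.

\subsection{Admissible paths}

\begin{definition}
Let $C$ be a finite word of nonzero integers. A \emph{sorting sequence} starting at $C$ is a finite sequence of steps, each of which replaces two adjacent entries $x,y$ with $x<y$ by $y,x$.
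\end{definition}

As the steps are performed, each entry of $C$ traces out a wire, and we call the value of the entry the \emph{slope} of that wire. Each step is a node. Different wires may have the same slope, in which case they do not cross.

\begin{definition}\label{def_admissible}
A \emph{path from $e$ to $f$} in a sorting sequence starts on the wire in position $e$ of the initial word, follows the wires forward in time, and ends on the wire in position $f$ of the final word. It is \emph{admissible} if, whenever it goes straight along a wire of slope $x$ across a wire of slope $y$, we have
\begin{equation}\label{eq_admissible}
x<\min(0,y)\qquad\text{or}\qquad x>\max(0,y).
\end{equation}
\end{definition}

Thus turning is always allowed, and so is going straight across a wire whose slope has the opposite sign.

\begin{example}\label{ex_square}
Write $\bar1$ for $-1$, and call the wires of the word $\bar1\,\bar1\,1\,1$ from left to right $u_1,u_2,v_1,v_2$. Consider the sorting sequence
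\[
u_1u_2v_1v_2\ \to\ u_1v_1u_2v_2\ \to\ v_1u_1u_2v_2\ \to\ v_1u_1v_2u_2\ \to\ v_1v_2u_1u_2 .
\]
It has two admissible paths from $3$ to $2$, namely $v_1\to u_1\to v_2$ and $v_1\to u_2\to v_2$.
\end{example}

\subsection{From sorting sequences to reduced words}

\begin{proposition}\label{prop_completion}
Suppose that a sorting sequence $\sigma$ with at most $n-1$ wires has $P$ admissible paths from $e$ to $f$. Then $F(\bi)\geq P$ for some $\bi\in\Sigma_{n+1}$.
\end{proposition}

\begin{proof}
By appending wires of slope $1$ that take part in no step, we may assume that the initial word $C$ has length $n-1$. Let $C^{\uparrow}$ be its weakly increasing rearrangement. One can pass from $C$ to $C^\uparrow$ by exchanging adjacent strictly decreasing entries, and reversing these steps gives a sorting sequence from $C^\uparrow$ to $C$.

Choose an integer $z$ larger than the absolute values of all entries of $C$. Start from the word $(-z,C^\uparrow,z)$ and call its wires $w_1,\dots,w_{n+1}$ from left to right. A wire of smaller slope then has a smaller index. Let $k$ be the number of negative slopes, so that $1\leq k\leq n$ and the wires of negative slope are $w_1,\dots,w_k$. Perform the following operations in order.
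\begin{enumerate}
\item[(a)] Transform $C^\uparrow$ into $C$ by the sorting sequence above.
\item[(b)] Move $w_1$ to the right across the wires $w_2,\dots,w_n$.
\item[(c)] Apply $\sigma$ to these $n-1$ wires.
\item[(d)] Move $w_{n+1}$ to the left across all other wires.
\item[(e)] As long as some $w_r$ is immediately to the left of some $w_s$ with $r<s$, exchange the two, regardless of their slopes.
\end{enumerate}
Every exchange in (a)--(e) replaces $w_rw_s$ by $w_sw_r$ for some $r<s$, and at the end the order of the wires is reversed. Hence any two wires cross exactly once.

We extend each of the $P$ given paths to a path from the start of $w_1$ to the end of $w_{n+1}$. During (b), the extended path follows $w_1$ until it meets the wire in position $e$ of $C$, and turns onto it. During (c), it is the given path. During (d), it turns onto $w_{n+1}$ when that wire arrives, and then stays on it. The wire $w_1$ has no node in (a), and $w_{n+1}$ has none in (e). The new straight passages are along wires of slope $-z$ or $z$, so they satisfy \eqref{eq_admissible}. The $P$ extended paths are distinct.

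Now draw the wires in a disk. Its boundary carries, in cyclic order, the starts of $w_1,\dots,w_{n+1}$ followed by the ends of $w_1,\dots,w_{n+1}$. Rename the wires by
\[
w_r=\begin{cases}\ell_{k+1-r}&\text{if } r\leq k,\\ \ell_{n+k+2-r}&\text{if } r>k.\end{cases}
\]
For $p\leq k$, call the start of $\ell_p$ $L_p$ and its end $U_p$. For $p>k$, call the start $U_p$ and the end $L_p$. The cyclic order becomes
\[
L_k,\dots,L_1,\ U_{n+1},\dots,U_{k+1},\ U_k,\dots,U_1,\ L_{n+1},\dots,L_{k+1},
\]
which is \eqref{eq_cyclic} read backward. Reflecting the disk if necessary, we apply Lemma~\ref{lem_sweep} and identify the arrangement with $G(\bi)$ for some $\bi\in\Sigma_{n+1}$. The direction of time becomes the orientation of Definition~\ref{def_rigorous}, and the extended paths go from $L_k$ to $L_{k+1}$. They visit no node twice, since they move forward in time.

It remains to exclude \eqref{eq_forbidden}. Suppose that an extended path goes straight along $w_r=\ell_p$ across $w_s=\ell_q$. If $p,q\leq k$, then both slopes are negative. By \eqref{eq_admissible}, $w_r$ has the smaller slope, so $r<s$ and $p>q$. If $p,q>k$, then both slopes are positive and $w_r$ has the larger one, so $r>s$ and $p<q$. Thus the extended paths are rigorous, and Theorem~\ref{thm_facets}(3) gives $F(\bi)\geq P$.
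\end{proof}

\section{Tiles and stackings}\label{secTiles}

In view of Proposition~\ref{prop_completion}, we look for sorting sequences with few wires and many admissible paths. We write concatenation of words as a product.

\begin{definition}\label{def_tile}
Let $a,b,T$ be positive integers. An \emph{$(a,b,T)$-tile} consists of words $A$ and $B$ of lengths $a$ and $b$, a sorting sequence from $AB$ to $BA$, and two positions $e$ and $f$, such that there are at least $2^T$ admissible paths from $e$ to $f$ and
\begin{equation}\label{eq_offset}
-b<e-f<a.
\end{equation}
\end{definition}

The final word is only required to equal $BA$ as a word of slopes. A wire that starts in the factor $A$ may end in the factor $B$, and the construction below depends on this freedom.

\begin{example}\label{ex_base}
Example~\ref{ex_square} is a $(2,2,1)$-tile with $A=\bar1\,\bar1$, $B=1\,1$, $e=3$ and $f=2$.
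\end{example}

We use two operations on tiles, \emph{reflection} and \emph{stacking}.

\begin{lemma}[Reflection]\label{lem_reflection}
If there is an $(a,b,T)$-tile, then there is a $(b,a,T)$-tile.
\end{lemma}

\begin{proof}
For a word $C$, let $C^*$ be obtained by reversing $C$ and negating its entries. A step $(x,y)\to(y,x)$ with $x<y$ is taken to the step $(-y,-x)\to(-x,-y)$, and $-y<-x$. So a sorting sequence from $AB$ to $BA$ is taken to one from $B^*A^*$ to $A^*B^*$. Condition \eqref{eq_admissible} is unchanged when both slopes are negated. The difference $e-f$ changes sign, which gives \eqref{eq_offset} with $a$ and $b$ interchanged.
\end{proof}

\begin{lemma}[Stacking]\label{lem_stacking}
If there is an $(a,b,T)$-tile, then for every integer $K\geq1$ there is a $(Ka+b,\ b+K-1,\ KT)$-tile.
\end{lemma}

\begin{proof}
Let the given tile consist of $A$, $B$, $\sigma$, $e$ and $f$. Choose a positive integer $z$ larger than all of its slopes, and put
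\[
A'=BA^K,\qquad B'=Bz^{K-1}.
\]
We construct a sorting sequence from $A'B'$ to $B'A'$ in $K$ rounds. Round $r$ begins with the word
\[
W_r=B\,z^{r-1}\cdot A^{K-r}\,(AB)\,A^{r-1}\cdot z^{K-r}.
\]
In particular $W_1=A'B'$. We call the $Ka+b$ wires between the two dots the \emph{core}. In round $r$ we apply $\sigma$ to the factor in parentheses and obtain
\[
B\,z^{r-1}\cdot A^{K-r}\,(BA)\,A^{r-1}\cdot z^{K-r}.
\]
For $r=K$ this is $Bz^{K-1}BA^K=B'A'$, and we stop. For $r<K$, we move the first wire to the right of the core leftward across the whole core. These steps are allowed because that wire has slope $z$, and the resulting word is $W_{r+1}$.

Choose an admissible path from $e$ to $f$ in each of the $K$ copies of $\sigma$. Counting positions within the core, the path of round $r$ ends at position $(K-r)a+f$, and the path of round $r+1$ begins at position $(K-r-1)a+e$. Since $e-f<a$, the second position is strictly to the left of the first. The wire of slope $z$ that moves between these two rounds therefore meets the last wire of the former path before it meets the first wire of the latter. We join the two paths by turning onto the moving wire at the first of these nodes and off it at the second. In between we go straight along a wire of slope $z$ across wires of smaller slope, as \eqref{eq_admissible} permits. The wires of the core have no other nodes between the two rounds.

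Different choices give different paths. We thus obtain at least $2^{KT}$ admissible paths from
\[
e'=b+(K-1)a+e\qquad\text{to}\qquad f'=b+(K-1)+f,
\]
where positions are now counted in the whole word. Finally, $e'-f'=(K-1)(a-1)+(e-f)$, so \eqref{eq_offset} gives
\[
-(b+K-1)\leq-b<e'-f'<Ka<Ka+b.
\]
This is \eqref{eq_offset} for $A'$ and $B'$.
\end{proof}

\begin{remark}
The leftmost copy of $B$ takes part in no step. Its only purpose is to make the initial and final words of the form $A'B'$ and $B'A'$, so that the result can be stacked again.
\end{remark}

\begin{example}
Stack the tile of Example~\ref{ex_base} with $K=2$ and $z=2$. Then $A'=1\,1\,\bar1\,\bar1\,\bar1\,\bar1$ and $B'=1\,1\,2$, and the construction reads
\[
1\,1\cdot\bar1\,\bar1\,(\bar1\,\bar1\,1\,1)\cdot2
\ \to\
1\,1\cdot\bar1\,\bar1\,(1\,1\,\bar1\,\bar1)\cdot2
\ \to\
1\,1\,2\cdot(\bar1\,\bar1\,1\,1)\,\bar1\,\bar1
\ \to\
1\,1\,2\cdot(1\,1\,\bar1\,\bar1)\,\bar1\,\bar1 .
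\]
The wire of slope $2$ carries the path from position $4$ of the core to position $3$. The result is a $(6,3,2)$-tile with $e'=7$ and $f'=5$.
\end{example}

A stacking followed by a reflection changes the parameters of a tile by
\begin{equation}\label{eq_step}
S_K\colon\ (a,b,T)\longmapsto(b+K-1,\ Ka+b,\ KT).
\end{equation}
Under this map, the ratio $ab/T$ is multiplied by
\begin{equation}\label{eq_loss}
\Bigl(1+\frac{K-1}{b}\Bigr)\Bigl(1+\frac{b}{Ka}\Bigr).
\end{equation}
If $a$ is large, we can choose $K$ so that both factors are close to $1$. This leads to the following estimate, which is proved in Section~\ref{secProof}.

\begin{proposition}\label{prop_large}
For every sufficiently large $n$, there is an $(a,b,T)$-tile with $a+b\leq n-1$ and $T\geq n^2/900$.
\end{proposition}

\section{String polytopes with many facets}\label{secMany}

We now return to all classical types. The next lemma transfers lower bounds from type $A$.

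\begin{lemma}\label{lem_Levi}
Let $I$ be a set of nodes of the Dynkin diagram, and let $\bi'$ be a reduced word of the longest element of the corresponding parabolic subgroup. Let $C_{\bi'}$ be its string cone for the root system generated by $I$. If $\bi$ is a reduced word of $w_0$ that begins with $\bi'$, then $F(\bi)\geq F(\bi')$.
\end{lemma}

\begin{proof}
Let $N'$ be the length of $\bi'$, and let $B_I\subset B(\infty)$ be the set of elements obtained from the highest element by the operators $\tilde f_i$ with $i\in I$. With the operators indexed by $I$, it is the crystal $B(\infty)$ of the smaller root system (see \cite{Kas}). If the string of $b$ vanishes after the first $N'$ entries, then $b\in B_I$. Conversely, an element of $B_I$ is raised to the highest element by the first $N'$ stages, so the rest of its string vanishes. Hence the rational cones
\[
C_\bi\cap\bigl(\R^{N'}\times\{0\}\bigr)\qquad\text{and}\qquad C_{\bi'}\times\{0\}
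\]
have the same lattice points, and so they are equal. Restricting the facet inequalities of $C_\bi$ to $\R^{N'}\times\{0\}$, we obtain a description of $C_{\bi'}$ by at most $F(\bi)$ inequalities.
\end{proof}

\begin{theorem}\label{thm_main}
Let $G$ be of type $A_n$, $B_n$, $C_n$ or $D_n$.
\begin{enumerate}
\item If $n$ is sufficiently large, then $F(\bi)\geq 2^{n^2/1000}$ for some reduced word $\bi$ of $w_0$.
\item For every $\bi$ we have $F(\bi)\leq 5^N$, and $F(\bi)\leq 2^N$ in type $A$.
\item For every $\bi$ and every regular dominant weight $\lambda$, the number of facets of $\Delta_\bi(\lambda)$ lies between $F(\bi)$ and $F(\bi)+N$.
\end{enumerate}
In particular, the largest number of facets of a string cone, and of a string polytope of regular weight, is $2^{\Theta(n^2)}$.
\end{theorem}

\begin{proof}
(1) An $(a,b,T)$-tile has $a+b$ wires. So in type $A_n$, Propositions~\ref{prop_large} and~\ref{prop_completion} give a word with $F(\bi)\geq2^{n^2/900}$. Each of the other three Dynkin diagrams contains a diagram of type $A_{n-1}$. Take a word $\bi'$ of that type with $F(\bi')\geq 2^{(n-1)^2/900}$, and extend it to a reduced word $\bi$ of $w_0$. By Lemma~\ref{lem_Levi} we have $F(\bi)\geq2^{(n-1)^2/900}$, which is at least $2^{n^2/1000}$ for large $n$.

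(2) Consider an inequality in Theorem~\ref{thm_BZ}, and write $\gamma_{j-1}=\gamma_j+c_j\alpha_{i_j}^\vee$ with $c_j\in\Z$. Then $d_j=\langle\alpha_{i_j},\gamma_j\rangle+c_j$ is an integer. In a classical root system, the coefficients of any root in the basis of simple roots have absolute value at most $2$. That is, a fundamental coweight pairs with every root to a number in $[-2,2]$. The same holds for every point in the convex hull of its Weyl group orbit, and in particular for each $\gamma_j$. Hence $d_j\in\{0,\pm1,\pm2\}$, and there are at most $5^N$ different inequalities. In type $A$, the bound $2^N$ follows from parts (1) and (2) of Theorem~\ref{thm_facets}.

(3) Since $\lambda$ is regular, the origin satisfies the inequalities \eqref{eq_lambda} strictly. So $\Delta_\bi(\lambda)$ agrees with $C_\bi$ near the origin, and exactly $F(\bi)$ of its facets contain the origin. Every other facet is given by one of the $N$ inequalities \eqref{eq_lambda}.

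The last assertion follows because $N\leq n^2$.
\end{proof}

Although the class group of the flag variety of $\SL_{n+1}(\C)$ has rank $n$, the class groups of its toric limits can be far larger.

\begin{corollary}
Let $\lambda$ be a regular dominant integral weight of $\SL_{n+1}(\C)$. For $\bi\in\Sigma_{n+1}$, let $X_\bi$ be the normal projective toric variety of $\Delta_\bi(\lambda)$, which is a degeneration of the full flag variety by \cite{Cal,AB}. For sufficiently large $n$,
\[
2^{n^2/1000}\ \leq\ \max_{\bi\in\Sigma_{n+1}}\operatorname{rank}\operatorname{Cl}(X_\bi)\ \leq\ 2^{n(n+1)/2}.
\]
\end{corollary}

\begin{proof}
The rank of the class group of $X_\bi$ is the number of facets of $\Delta_\bi(\lambda)$ minus its dimension $N$. This equals $F(\bi)$ by Theorem~\ref{thm_facets}(3), and Theorem~\ref{thm_main} applies.
\end{proof}

Theorem~\ref{thm_main} fixes the order of the exponent but not its leading coefficient. In our construction, most of the loss in the ratio $ab/T$ occurs in the first few stackings, so a better initial tile would improve the constant.

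\begin{questionnum}
Does $n^{-2}\log_2\max_{\bi\in\Sigma_{n+1}}F(\bi)$ converge as $n\to\infty$? If so, what is the limit?
\end{questionnum}

\section{Proof of Proposition~\ref{prop_large}}\label{secProof}

We first construct a sequence of tiles for which $ab/T$ stays bounded. Two more stackings then adjust the number of wires to a given $n$.

Starting from the tile of Example~\ref{ex_base}, define
\[
(a_0,b_0,T_0)=(2,2,1),\qquad K_j=\bigl\lceil b_j/\sqrt{a_j}\,\bigr\rceil,\qquad
(a_{j+1},b_{j+1},T_{j+1})=S_{K_j}(a_j,b_j,T_j),
\]
with $S_K$ as in \eqref{eq_step}. By Lemmas~\ref{lem_reflection} and~\ref{lem_stacking}, an $(a_j,b_j,T_j)$-tile exists for every $j$. The first values are
\[
\begin{array}{c|ccccc}
j&0&1&2&3&4\\ \hline
a_j&2&3&9&23&87\\
b_j&2&6&18&72&440\\
T_j&1&2&8&48&768\\
K_j&2&4&6&16&48
\end{array}
\]

\begin{lemma}\label{lem_sequence}
For every $j\geq4$ we have
\[
4a_j\leq b_j\leq a_{j+1},\qquad b_{j+1}\leq3b_j\sqrt{a_j},\qquad T_j\geq\frac{a_jb_j}{80}.
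\]
\end{lemma}

\begin{proof}
By the choice of $K_j$,
\begin{equation}\label{eq_K}
(K_j-1)\sqrt{a_j}\leq b_j\leq K_j\sqrt{a_j}.
\end{equation}
Clearly $a_{j+1}=b_j+K_j-1\geq b_j$. Both inequalities in \eqref{eq_K} together give
\[
b_{j+1}=K_ja_j+b_j\geq b_j\sqrt{a_j}+(K_j-1)\sqrt{a_j}=a_{j+1}\sqrt{a_j}.
\]
Since $b_4\geq4a_4$ and $a_4\geq16$, induction shows that $b_j\geq4a_j$ and $a_j\geq87\cdot4^{j-4}$ for all $j\geq4$. Next, \eqref{eq_K} and $a_j\leq b_j$ imply
\[
b_{j+1}=(K_j-1)a_j+a_j+b_j\leq b_j\sqrt{a_j}+2b_j\leq3b_j\sqrt{a_j}.
\]

For the last inequality, \eqref{eq_K} shows that at step $j$ each of the two factors in \eqref{eq_loss} is at most $1+a_j^{-1/2}$. We also have $a_4b_4/T_4=38280/768<50$. Therefore
\[
\frac{a_jb_j}{T_j}\leq50\prod_{r\geq4}\bigl(1+a_r^{-1/2}\bigr)^2
\leq50\exp\Bigl(\frac{2}{\sqrt{87}}\sum_{r\geq0}2^{-r}\Bigr)
=50\exp\Bigl(\frac{4}{\sqrt{87}}\Bigr)<80.\qedhere
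\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_large}]
Let $n$ be large, and let $j$ be the largest index with $b_j\leq n/100$. Then $j\geq4$, and $a_j\to\infty$ as $n\to\infty$. Write $(a,b,T)=(a_j,b_j,T_j)$, so that $a\leq b\leq n/100$, and put
\[
K=\Bigl\lfloor\frac{n}{5a}\Bigr\rfloor,\qquad K'=\Bigl\lfloor\frac{n}{2b}\Bigr\rfloor .
\]
Both are positive. By the maximality of $j$ and Lemma~\ref{lem_sequence}, we have $n<100\,b_{j+1}\leq300\,b\sqrt a$. Hence, for large $n$,
\begin{equation}\label{eq_small}
\frac Kb\leq\frac{n}{5ab}\leq\frac{60}{\sqrt a}\leq\frac1{10}.
\end{equation}

Apply $S_K$ and then $S_{K'}$. The first gives a tile with parameters $(a',b',KT)$, where $a'=b+K-1$ and $b'=Ka+b$. The second gives a tile with parameters
\[
(a'',b'',T'')=(b'+K'-1,\ K'a'+b',\ KK'T).
\]
Using \eqref{eq_small}, we bound its number of wires by
\[
a''+b''=2(Ka+b)+K'(b+K)-1
\leq2\Bigl(\frac n5+\frac n{100}\Bigr)+\frac n2\cdot\frac{11}{10}-1
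\leq n-1 .
\]
On the other hand, Lemma~\ref{lem_sequence} gives
\[
T''\geq\frac{(Ka)(K'b)}{80}\geq\frac1{80}\Bigl(\frac n5-a\Bigr)\Bigl(\frac n2-b\Bigr)
\geq\frac1{80}\cdot\frac{19n}{100}\cdot\frac{49n}{100}>\frac{n^2}{900}.
\]
So this tile has the required properties.
\end{proof}

\end{document}
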